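\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SYT}{\mathcal{SYT}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spec}{sp}

\title[Jacobians of Brill--Noether curves]{On the Jacobians of Brill--Noether curves and the graph of barely set-valued tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

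\begin{document}

\begin{abstract}
When the Brill--Noether number is one, the linear series on a general curve $C$ form a curve $W$ whose genus is one more than the number of barely set-valued tableaux of a rectangle. We determine the simple factors, the endomorphisms and the algebraic monodromy group of the Jacobian of $W$, in every rank and degree. For very general $C$, it is isogenous to the product of $\Jac(C)$ and one simple abelian variety, or two when the rectangle is a square of side at least three. The monodromy is Zariski dense in the product of the symplectic groups of the factors. We deduce the Hodge conjecture for all powers of $W$ and of its Jacobian, and a generic Torelli theorem. The proofs reduce these questions to the cycles of a graph whose edges are the barely set-valued tableaux.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

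Fix integers $a,b\geq 2$ and put $n=ab$. We write $\SYT$ for the set of standard Young tableaux of the rectangle with $a$ rows and $b$ columns, and $f$ for their number. If we fill the rectangle with $1,\dots,n+1$ instead, letting one box hold two numbers and still requiring increase along rows and columns, we get a \emph{standard barely set-valued tableau}. There are $\frac{ab}{a+b}(n+1)f$ of these~\cite{CLPT}. Hopkins, Lazar and Linusson~\cite{HLL} found a $q$-analog of this count, and asked what it might mean for the geometry from which the count arose.

That geometry is the following. We work over $\mathbb{C}$. Put
\[ g=n+1,\qquad r=a-1,\qquad d=g+r-b,\]
so that the Brill--Noether number $\rho=g-(r+1)(g-d+r)$ equals one. On a general curve $C$ of genus $g$, the line bundles of degree $d$ with $r+1$ independent sections form a smooth connected curve $W=W^r_d(C)\subset\Pic^d(C)$, the \emph{Brill--Noether curve}. (The values $a=1$ and $b=1$ are omitted because they give $W\cong C$.) Eisenbud--Harris~\cite{EHk} and Pirola~\cite{Pir} computed its genus:
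\begin{equation}\label{eq:genus}
\gamma=1+\frac{ab}{a+b}\cdot g\cdot f .
\end{equation}
Chan, L\'opez Mart\'in, Pflueger and Teixidor i Bigas~\cite{CLPT}, building on~\cite{CLT}, explained the appearance of tableaux. As $C$ degenerates to a chain of elliptic curves, the stable limit of $W$ has one node for each barely set-valued tableau.

So the number of these tableaux determines the dimension of $\Jac(W)$. In this paper we show that the way they fit together determines its structure.

\subsection{Simple factors}
The inclusion $W\subset\Pic^d(C)$ induces a surjection $\Jac(W)\to\Jac(C)$, whose kernel $K$ is an abelian variety of dimension $\gamma-g$. The problem of finding the endomorphisms of $K$ goes back to Pirola. Ciliberto, Harris and Teixidor i Bigas~\cite{CHT} treated pencils. They proved that for $r=1$, every \emph{rationally determined} endomorphism of $K$, meaning one defined over the function field of $\mathcal M_g$, is an integer. Also for $r=1$, Ortega~\cite{Ort} showed that $\Jac(C)$ is a Prym--Tyurin variety for $W$.

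Our first main result allows every $r$, and it has no restriction on the field of definition. One exception is forced. If $a=b$, then $d=g-1$, and $\iota(L)=\omega_C\otimes L^{-1}$ is an involution of $W$. Let $K^{+}$ and $K^{-}$ be the largest abelian subvarieties of $K$ on which $\iota$ acts as $+1$ and as $-1$. As usual, \emph{very general} means outside a countable union of proper subvarieties.

\begin{thm}\label{thm:end}
Let $C$ be a very general curve of genus $g$.
\begin{enumerate}[\upshape(a)]
\item If $a\neq b$ or $a=b=2$, then $\End(K)=\Z$. In particular $K$ is simple.
\item If $a=b\geq3$, then $K$ is isogenous to $K^+\times K^-$, and $\End(K^{\pm})=\Z$. The two factors have dimensions $\frac{\gamma+1}{2}$ and $\frac{\gamma-1}{2}-g$.
\end{enumerate}
\end{thm}

\begin{example}
For $a=b=2$ we have $g=5$ and $\gamma=11$. Here $W/\iota$ is the plane quintic of singular quadrics through the canonical curve, and $K$ is isogenous to its Jacobian. For $(a,b)=(2,3)$, the curve $W^1_5$ of a very general curve of genus $7$ has genus $43=7+36$. For $a=b=3$, the curve $W^2_9$ of a very general curve of genus $10$ has genus $631=10+316+305$. The summands are the dimensions of the simple factors.
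\end{example}

\subsection{Monodromy}
Write $H_1(W,\Q)=\bigoplus_jV_j$ for the decomposition into two or three pieces given by Theorem~\ref{thm:end}, with $V_0\cong H_1(C,\Q)$. The intersection form makes each $V_j$ symplectic. The curves $W$ form a smooth family over a dense open subset of $\mathcal M_g$, and its monodromy is as large as this decomposition allows.

\begin{thm}\label{thm:mon}
The Zariski closure of the monodromy group on $H_1(W,\Q)$ is $\prod_j\Sp(V_j)$. For very general $C$, this is also the Hodge group of $\Jac(W)$.
\end{thm}

\begin{cor}\label{cor:main}
Let $C$ be a very general curve of genus $g$.
\begin{enumerate}[\upshape(a)]
\item On every power of $W$ or of $\Jac(W)$, the ring of rational Hodge classes is generated by divisors. In particular the Hodge conjecture holds for these varieties.
\item If $C'$ is a Petri general curve of genus $g$ with $W^r_d(C')\cong W$, then $C'\cong C$. Thus the rational map $\mathcal M_g\dashrightarrow\mathcal M_\gamma$ is generically injective.
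\item A nonconstant map from $W$ to a smooth curve of positive genus is an isomorphism or, when $a=b$, the quotient by $\iota$.
\end{enumerate}
\end{cor}

As far as we know, Theorems~\ref{thm:end} and~\ref{thm:mon} are new even for $r=1$, apart from the classical case $g=5$.

The analogous question for $\rho=0$ concerns a finite cover of $\mathcal M_g$. Eisenbud and Harris~\cite{EHm} found involutions of $\SYT$ in its monodromy group. Bercov and Proctor~\cite{BP} showed that for $a\neq b$ these generate at least the alternating group. Recent work~\cite{HBN1,HBN2} extends this picture to Hurwitz--Brill--Noether theory. We borrow from~\cite{EHm} both the involutions and the device of smoothing an elliptic chain only partially, which is used in~\cite{HBN2} as well.

\subsection{Outline of proof}
An endomorphism of $\Jac(W)$ acts on the homology of the limit curve of~\cite{CLPT}. That homology has two layers. One comes from the elliptic components, and there the endomorphism is a collection of $f\times f$ matrices. The other is the cycle space of the dual graph $\Gamma$, whose edges are the barely set-valued tableaux.

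We compare the layers by fusing two or three consecutive elliptic curves of the chain into one smooth curve. This yields three facts. First, the matrices are all equal. Second, this common matrix commutes with a large group of permutations of $\SYT$, one generator for each kind of hexagon in $\Gamma$. Third, the matrix determines the endomorphism. The second and third facts both rest on the linear independence of certain points in the Jacobian of a curve of genus two.

In Section~\ref{sec:comb} we describe $\Gamma$ and find the matrices that commute with this group. Section~\ref{sec:theta} contains three lemmas about curves of genus two and three. In Section~\ref{sec:degen} we carry out the degeneration and prove Theorem~\ref{thm:end}. In Section~\ref{sec:mon} we deduce Theorem~\ref{thm:mon} and Corollary~\ref{cor:main}. Section~\ref{sec:final} collects some questions.

\section{The Brill--Noether graph and involutions on tableaux}\label{sec:comb}

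\subsection{Background on the graph}
The box $(j,k)$ in row $j$ and column $k$ has \emph{content} $c(j,k)=k-j$. The \emph{distance} between two boxes is the absolute difference of their contents. Two boxes are \emph{incomparable} if one is strictly northeast of the other; their distance is then at least $2$. We write $c_T(i)$ for the content of the box containing $i$ in a filling $T$, and $s_i$ for the exchange of the entries $i$ and $i+1$. Unless we say otherwise, an addable corner of a partition must lie inside the rectangle. The addable and removable corners of a partition have distinct contents.

The vertices of the \emph{Brill--Noether graph} $\Gamma$ of~\cite{CLPT} are the increasing fillings of the rectangle by $n$ distinct elements of $\{1,\dots,g\}$. The unused number is the \emph{hole}. We write $(T,h)$ for the vertex with hole $h$ obtained from $T\in\SYT$ by adding one to all entries $\geq h$. Two vertices are adjacent if they differ in just one box. Superimposing them gives a bijection from edges to barely set-valued tableaux.

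Let $\mu$ be the shape formed by the entries of $(T,h)$ less than $h$. The edges at $(T,h)$ correspond to the corners of $\mu$: we overwrite the entry in that corner by $h$. Removable corners lead to smaller holes, and addable corners lead to larger ones.

Put $Z=H_1(\Gamma,\Q)$, the space of flows on $\Gamma$. Let $Z_{\leq h}$ be the subspace of flows that meet only vertices with hole at most $h$, and let $Z_i$ be the subspace of flows that meet only vertices with hole $i$, $i+1$ or $i+2$.

Say that $T$ is \emph{$i$-swappable} if $i$ and $i+1$ lie in incomparable boxes; this forces $2\leq i\leq n-2$. With $T'=s_iT$, we then have the \emph{hexagon}
\begin{equation}\label{eq:hex}
(T,i)\to(T,i+1)\to(T,i+2)\to(T',i)\to(T',i+1)\to(T',i+2)\to(T,i).
\end{equation}
The subgraph on the vertices with holes $i,i+1,i+2$ is a disjoint union of such hexagons and of paths with three vertices. So the hexagons form a basis of $Z_i$.

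\subsection{The involutions}
The \emph{type at $i$} of an $i$-swappable $T$ is the unordered pair
\[ \{\,c_T(i)-c_T(i+2),\ c_T(i+1)-c_T(i+2)\,\},\]
considered up to a common change of sign. It is the same for $T$ and $s_iT$, and it determines the distance between the boxes of $i$ and $i+1$. Let $\pi_{i,\tau}$ be the involution of $\SYT$ that applies $s_i$ to the $i$-swappable tableaux of type $\tau$ and fixes all others. Then $\frac12(1-\pi_{i,\tau})$ is the orthogonal projection of $\Q^{\SYT}$ onto
\[ U_{i,\tau}=\operatorname{span}\{\,T-s_iT : T\text{ is $i$-swappable of type }\tau\,\}.\]
Let $\fH$ be the group generated by all $\pi_{i,\tau}$. It is transitive, since any two standard tableaux of the same shape are connected by swaps. If $a=b$, it commutes with transposition.

The involutions of Eisenbud and Harris record only the distance, so they are products of ours. For $a\neq b$ the next proposition therefore follows from~\cite{BP}. We give a direct proof that includes squares.

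\begin{prop}\label{prop:comm}
The algebra $\End_{\fH}(\Q^{\SYT})$ has dimension $3$ if $a=b\geq3$, and dimension $2$ otherwise.
\end{prop}

\begin{proof}
We may assume $a\leq b$. The case $a=b=2$ is clear, so let $b\geq3$.

\emph{Step 1: a sequence of swaps.} List the boxes $B_1,\dots,B_n$ as follows. Begin with
\[(1,1),(1,2),(2,1),(1,3),(2,2),\quad (1,4),\dots,(1,b).\]
Continue, for $j=2,\dots,a-1$ in turn, with
\[(j,3),\dots,(j,b-1),\quad(j+1,1),(j+1,2),(j,b),\]
and finish with $(a,3),\dots,(a,b)$. If $a=b=3$, exchange $(3,2)$ and $(2,3)$ in this list. The first $i+1$ boxes form a partition $\nu_i$.

We define pairs $\Delta_i$ of removable corners of $\nu_i$, starting from $\Delta_2=\{B_2,B_3\}$. For $2\leq i\leq n-3$ put $B=B_{i+2}$, name the members of $\Delta_i$ as $P=P_i$ and $Q=Q_i$ according to the table, and set $\Delta_{i+1}=\{Q,B\}$.
\[
\begin{array}{l|l|l}
B&P&Q\\ \hline
(1,3)&(1,2)&(2,1)\\
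(2,2)&(2,1)&(1,3)\\
(1,k),\ 4\leq k\leq b&(1,k-1)&(2,2)\\
(j,k),\ j\geq2,\ 3\leq k<b&(j,k-1)&(j-1,b)\\
(j+1,1),\ 2\leq j<a&(j-1,b)&(j,b-1)\\
(j+1,2),\ 2\leq j<a&(j+1,1)&(j,b-1)\\
(j,b),\ 2\leq j<a&(j,b-1)&(j+1,2)
\end{array}
\]
If $a=b=3$, the last two lines are replaced by $(2,3),(2,2),(3,1)$ and $(3,2),(3,1),(2,3)$. We claim:
\begin{enumerate}[(i)]
\item $Q$ and $B$ are incomparable, and the distance from $P$ to $B$ differs from the other two distances among $P,Q,B$.
\item For $i\geq3$, no addable corner of $\nu_i$ has content $c(P)+c(Q)-c(B)$. If the first row of $\nu_i$ is not full, this remains true when corners outside the rectangle are allowed.
\end{enumerate}
Incomparability is visible in the table. In the fifth line the distance from $P$ to $B$ is $b+1$, and the other two are $2$ and $b-1$. The content in (ii) then exceeds $c(P)$, which is too large for an addable corner. In every other line $B$ is the right-hand neighbor of $P$, which gives (i). There (ii) says that the box directly below $Q$ is not addable, and this holds in each line after the first.

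Write a tableau as the list of its boxes in increasing order. For $2\leq i\leq n-2$, let $e_i$ be the pair of tableaux consisting of $B_1P_2\cdots P_{i-1}$, then the two members of $\Delta_i$ in either order, then $B_{i+2}\cdots B_n$. For $i\leq n-3$ and suitable words $t,t'$, we have
\[ e_i=\{tPQBt',\ tQPBt'\},\qquad e_{i+1}=\{tPQBt',\ tPBQt'\}.\]

\emph{Step 2: a small invariant subspace.} Let $L_i$ be spanned by the vectors $T-s_iT$, over all $T\in\SYT$ whose first $i+1$ boxes are those of a member of $e_i$, in the same order, or are the transposes of those. We show by induction that every $M\in\End_\fH(\Q^\SYT)$ preserves $L_i$. This holds for $L_2=\bigoplus_\tau U_{2,\tau}$.

Let $\tau$ be the type of $e_i$ at $i$, and project $L_i$ to $U_{i,\tau}$. Among the untransposed generators, this retains those whose next box has content $c(B)$ or $c(P)+c(Q)-c(B)$. By (ii), the next box is $B$. Likewise, in the transposed generators that are retained, the next box is the transpose of $B$. Here we use the second sentence of (ii) while the first row is not full. Once it is full, transposed generators exist only if $a=b$. For $i=2$ there are two possible next boxes, but they are transposes of each other, so the same description holds.

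Now project to the sum of the $U_{i+1,\tau'}$ over all types $\tau'$ with the distance of $Q$ and $B$. By (i), this sends $tPQBt''-tQPBt''$ to $\frac12(tPQBt''-tPBQt'')$, for any tail $t''$. So the image is $L_{i+1}$. Both projections commute with $M$, which completes the induction.

Let $v$ be the difference of the two members of $e_{n-2}$. Then $L_{n-2}$ is spanned by $v$ and, if $a=b$, by its transpose.

\emph{Step 3: the translates of $v$ span all vectors with coordinate sum zero.} Consider the graph on $\SYT$ whose edges are the $\fH$-translates of $e_{n-2}$. The group $\fH$ permutes its components. Let $\mathcal B$ be the component containing $e_{n-2}$.

Suppose that $e_{i+1}\subset\mathcal B$. By (i), the generator that swaps the members of $e_i$ fixes $tPBQt'$. It therefore preserves $\mathcal B$, and so $e_i\subset\mathcal B$. Thus $\mathcal B$ contains every $e_i$. Any generator $\pi_{i,\tau}$ either fixes or swaps the members of $e_i$, so it preserves $\mathcal B$. By transitivity $\mathcal B=\SYT$.

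\emph{Step 4: conclusion.} If $a<b$, let $V$ be the space of vectors with coordinate sum zero. If $a=b$, let $V$ be either eigenspace of transposition on that space. Extend $M\in\End_\fH(V)$ by zero on $V^\perp$. By Step 2, $M$ preserves the line $V\cap L_{n-2}$, which is spanned by the projection of $v$. By Step 3, the translates of this line span $V$. So $M$ is a scalar.

The trivial representation occurs only once in $\Q^\SYT$. For $a=b$, the two choices of $V$ have the different dimensions $f/2-1$ and $f/2$. Hence the two or three summands are pairwise non-isomorphic, and the proposition follows.
\end{proof}

\section{Theta divisors in genus two and three}\label{sec:theta}

We embed a curve $D$ of genus two in its Jacobian $J$ using a Weierstrass point, so that the hyperelliptic involution is $x\mapsto-x$. For $w\neq0$, the curves $D$ and $D-w$ meet in two points $x,x'$, counted with multiplicity, and $x+x'=-w$.

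\begin{lemma}\label{lem:indep}
For very general $w\in J$, any sequence of points $y_m\in D\cap(D-mw)$, $m=1,2,\dots$, is linearly independent in $J\otimes\Q$.
\end{lemma}

\begin{proof}
Fix integers $n_1,\dots,n_m$ with $n_m\neq0$. The set of $w$ for which some choice of points satisfies $\sum n_ky_k=0$ is Zariski closed. We must show that it is not all of $J$, so suppose that it is.

Fix $w_0\in J$ of order exactly $m$, and let $x\in D$ be any point with $x\neq-x$. Let $x'\neq x$ tend to $x$ on $D$, and choose $w\to w_0$ with $mw=x'-x$. Then $D\cap(D-mw)=\{x,-x'\}$. Passing to the limit along a subsequence, we get
\[\pm n_mx=-\sum_{k<m}n_ky_k,\qquad y_k\in D\cap(D-kw_0).\]
The right side takes finitely many values, because $kw_0\neq0$ for $0<k<m$. This is impossible, since $x$ takes infinitely many.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $m\geq2$. As $(p,q)$ varies in any sufficiently small dense Zariski open subset of $D\times D$, monodromy exchanges the two points of $D\cap(D-m(p-q))$.
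\end{lemma}

\begin{proof}
The two points are distinct for general $(p,q)$, because $p-q$ is a general point of $J$. If they are not exchanged, they define rational maps $x,x'\colon D\times D\dashrightarrow D\subset J$. Each is a morphism of the form $\phi_1(p)+\phi_2(q)$. Its image lies in a curve of genus two, so $\phi_1$ or $\phi_2$ is constant. As $x+x'=-m(p-q)$, one of the two maps is $p\mapsto-mp+\text{constant}$. This is a nonconstant map $D\to D$, hence an automorphism. It acts on $H_1(D,\Z)$ as $-m$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:three}
Let $D$ be a smooth plane quartic with theta divisor $\Theta\subset\Pic^2(D)$, and let $m\geq2$. For general $p,q\in D$, the curve $\Theta\cap(\Theta-m(p-q))$ is smooth and connected of genus $7$.
\end{lemma}

\begin{proof}
It is an intersection of two ample divisors in an abelian threefold, so it is connected, and its arithmetic genus is $7$ by adjunction.

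The surface $\Theta$ is smooth, and its tangent plane at $x+y$ corresponds to the line through $x$ and $y$. A singular point therefore gives an equivalence $x+y+m(p-q)\sim x'+y'$ in which the two pairs lie on one line. The pairs either share a point or are residual to each other. So $m(p-q)$ lies on one of the surfaces $\{y'-y\}$ and $\{\omega_D-2x-2y\}$.

Suppose that this happens for general $(p,q)$. Then that surface is the image of $(p,q)\mapsto m(p-q)$, and a comparison of tangent planes shows that the line in question is the line through $p$ and $q$. We obtain a linear equivalence among the four points of a general line section of $D$. Its coefficients sum to zero, and they are not all zero because $m\geq2$. The monodromy group of the four points is the full symmetric group. Permuting the relation, we find that $p-q$ is torsion for general $p,q$, a contradiction.
\end{proof}

\section{Degeneration and proof of the first main result}\label{sec:degen}

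\subsection{Limit linear series on chains}
A \emph{chain} is a curve $X=Y_1\cup\dots\cup Y_t$ of genus $g$, made of smooth two-pointed curves $(Y_l,p_l,q_l)$ of positive genus by gluing $q_l$ to $p_{l+1}$. We keep $p_1$ and $q_t$ as marked points, and we allow $t=1$. Let $g_{<l}$ be the sum of the genera of $Y_1,\dots,Y_{l-1}$.

A \emph{limit $g^r_d$} consists of a line bundle $L_l$ of degree $d$ and an $a$-dimensional space of its sections on each $Y_l$. If $u^l_1<\dots<u^l_a$ and $v^l_1>\dots>v^l_a$ are the vanishing orders at $p_l$ and at $q_l$, we require $v^l_j+u^{l+1}_j\geq d$. We write $\alpha$ for the map that sends a limit series to $(L_l)\in\prod_l\Pic^d(Y_l)$.

For $c\in\Z$ and $L\in\Pic^d(Y_l)$ put
\[ N_c(L)=L\bigl(-(g_{<l}-c)\,p_l-(d-g_{<l+1}+1+c)\,q_l\bigr),\qquad \Theta_c(Y_l)=\{L: h^0(N_c(L))>0\}.\]
The bundle $N_c(L)=N_0(L)(cp_l-cq_l)$ has degree one less than the genus of $Y_l$. So $\Theta_c(Y_l)$ is a theta divisor. On an elliptic curve it is a point. If $Y_l$ degenerates to a chain of elliptic curves $E_i$, then $\Theta_c(Y_l)$ specializes to the theta divisor of that chain, which is the union of the preimages of the points $\Theta_c(E_i)$.

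\begin{lemma}\label{lem:fill}
For every limit $g^r_d$ there is a weakly increasing filling of the rectangle by $1,\dots,t$ such that $L_l\in\Theta_{c(B)}(Y_l)$ whenever the box $B$ is labeled $l$. If $Y_l$ has genus at most two, or is a smooth plane quartic, then the boxes labeled $l$ have distinct contents.
\end{lemma}

\begin{proof}
Put $u^{t+1}_j=d-v^t_j$ and $\mu^l_j=g_{<l}+j-1-u^l_j$. Then $\mu^l_j$ is weakly decreasing in $j$, with $\mu^1_j\leq0$ and $\mu^{t+1}_j\geq b$. Label $(j,k)$ by the least $l$ with $\mu_j^{l+1}\geq k$. This filling is weakly increasing. With $c=k-j$ we have
\[u^l_j\geq g_{<l}-c,\qquad v^l_j\geq d-u_j^{l+1}\geq d-g_{<l+1}+1+c.\]
The sections vanishing to order at least $u^l_j$ at $p_l$ form a space of dimension $a-j+1$. Those vanishing to order at least $v^l_j$ at $q_l$ form a space of dimension $j$. The two spaces meet nontrivially, so $h^0(N_c(L_l))\geq1$.

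If $(j+1,k+1)$ is also labeled $l$, we may use $v^l_{j+1}$ in place of $v^l_j$, and we get $h^0(N_c(L_l))\geq2$. This cannot happen on the curves named in the statement.
\end{proof}

We rely on the following result. Part (a) is from~\cite{MO,LO}. Part (b) is from~\cite{CLPT}, together with the comparison of scheme structures in~\cite[Corollary 3.3]{MO}.

\begin{thm}[\cite{CLPT,MO,LO}]\label{thm:family}
\begin{enumerate}[\upshape(a)]
\item Over the moduli stack of chains there is a proper family $\G$ whose fibers are the spaces of limit $g^r_d$'s. It is flat over the locus where the fiber has dimension one.
\item Let $X=E_1\cup\dots\cup E_g$ be a chain of elliptic curves with every $p_l-q_l$ non-torsion. Then the fiber over $X$ is a reduced nodal curve whose dual graph is a subdivision of $\Gamma$. The subdividing vertices are rational curves. A vertex $U$ with hole $h$ is an elliptic curve, which $\alpha$ maps isomorphically onto
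\[E_U=\{(L_l): L_l\in\Theta_{c_U(l)}(E_l)\text{ for all }l\neq h\}\cong \Pic^d(E_h).\]
\end{enumerate}
\end{thm}

The curves $E_U$ are distinct, since a tableau is determined by the contents of its entries. Let $S\subset\overline{\mathcal M}_{g,2}$ be the open set of chains without automorphisms over which $\G$ is a flat family of nodal curves. It is a smooth irreducible variety. Fix a very general chain of $g$ elliptic curves, call it $0\in S$, and let $\Omega$ be a small neighborhood of $0$. Homology has rational coefficients unless we indicate otherwise.

For $s\in\Omega$, the curve $\G_s$ arises from $\G_0$ by smoothing some nodes. Collapsing the vanishing cycles gives a surjection $\spec\colon H_1(\G_s)\to H_1(\G_0)$. The smoothed nodes form a subgraph of the dual graph of $\G_0$, containing all the vertices. We call its connected components \emph{clusters}. They correspond to the irreducible components $N$ of $\G_s$. The geometric genus of $N$ is the number of elliptic vertices of its cluster plus the first Betti number of the cluster. As $s\to0$, the cycle $\alpha_*[N]$ specializes to the sum of the $E_U$ over the elliptic vertices $U$ of the cluster.

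\subsection{Fusing two or three components}
For $e=2,3$, let $\Sigma_h^{e}\subset S$ be the locus of chains in which $E_h,\dots,E_{h+e-1}$ are replaced by one smooth curve $(D,p,q)$ of genus $e$, while the other components remain elliptic. Take a very general $s\in\Sigma^e_h\cap\Omega$.

Only finitely many contents are relevant. Distinct divisors $\Theta_c(D)$ intersect properly, because this is true in the limit at $0$. In particular no $e+1$ of them meet. So in Lemma~\ref{lem:fill}, the label of $D$ is used at most $e$ times, and each of the $g-e$ other labels is used at most once. There are $g-1$ boxes. Hence $\alpha(\G_s)$ lies in a finite union of curves of two kinds.
\begin{enumerate}[(I)]
\item The $D$-coordinate runs over an intersection of $e-1$ divisors $\Theta_c(D)$, and the other coordinates are fixed.
\item One elliptic coordinate is free and the others are fixed. The $D$-coordinate is a point in an intersection of $e$ divisors $\Theta_c(D)$.
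\end{enumerate}
A component of $\G_s$ mapping onto a curve of kind (II) has just one elliptic vertex in its cluster, and the hole of that vertex is outside $\{h,\dots,h+e-1\}$. For kind (I), all holes in the cluster are inside this set. A component contracted by $\alpha$ has no elliptic vertex, and so it is rational. We write $\widetilde\G_s$ for the normalization of $\G_s$.

\begin{lemma}\label{lem:g3}
For very general $s\in\Sigma_i^3\cap\Omega$, the image of $H_1(\widetilde\G_s)\to H_1(\G_0)\to Z$ is $Z_i$.
\end{lemma}

\begin{proof}
The image is spanned by the cycles that lie within clusters, so it is contained in $Z_i$. Take a vertex of a hexagon. The corresponding component of $\G_s$ maps into a curve of kind (I), whose two contents differ by at least $2$. By Lemma~\ref{lem:three}, this curve is smooth and connected of genus $7$. It specializes to the six elliptic curves of the hexagon. So the cluster has these six elliptic vertices, and it has genus at least $7$. It must therefore contain the hexagon.
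\end{proof}

Now let $e=2$. The curves of kind (I) are indexed by $T\in\SYT$. The $D$-coordinate runs over $\Theta_{c_0}(D)$, where $c_0=c_T(h)$, and the curve specializes to $E_{(T,h)}+E_{(T,h+1)}$. So $\widetilde\G_s$ has a component $D_T$ that maps isomorphically onto it. We identify $D_T$ with $D$ by writing $N_{c_0}(L)=\mathcal O(x)$. Up to subdivision, the dual graph of $\G_s$ is $\Gamma$ with the edges from $(T,h)$ to $(T,h+1)$ contracted. We identify its cycle space with $Z$.

For $m\neq0$, the two points of $\Theta_{c_0}(D)\cap\Theta_{c_0+m}(D)$ specialize to the two points
\[\Theta_{c_0+m}(E_h)\times\Theta_{c_0}(E_{h+1})\quad\text{and}\quad\Theta_{c_0}(E_h)\times\Theta_{c_0+m}(E_{h+1}).\]
Let $x_m\in D$ be the one that specializes to the first. It does not depend on $c_0$, and in $J=\Jac(D)$ it lies in $D\cap(D-m(p-q))$. The reflection $N_{c_0}\mapsto\omega_D\otimes N_{c_0}^{-1}$ exchanges $\Theta_{c_0+m}(D)$ with $\Theta_{c_0-m}(D)$, and in the limit it preserves each component of $\Theta_{c_0}$. Together with Lemma~\ref{lem:indep}, this gives
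\begin{equation}\label{eq:points}
x_{-m}=-x_m,\qquad\text{and $x_1,x_2,\dots$ are linearly independent in $J\otimes\Q$.}
\end{equation}

Consider the edge at $(T,h)$ given by a removable corner of content $c_0+m$. Its other end $U$ has hole less than $h$, with $c_U(h)=c_0+m$ and $c_U(h+1)=c_0$. The component of $U$ is of kind (II), and $\alpha$ contracts the rational curves along the edge. So this edge is attached to $D_T$ at the point $x_m$.

A flow $z\in Z$ defines a divisor of degree zero on each component of $\widetilde\G_s$, in which every branch of a node is weighted by the outflow there. Taking the classes of these divisors on the $D_T$, we get a linear map
\[\partial_h\colon Z\to(J\otimes\Q)\otimes\Q^{\SYT}.\]
Let $z_{T,m}$ be the outflow of $z$ at $(T,h)$ along the edge of the removable corner with content $c_T(h)+m$, or zero if there is no such corner. We have shown that
\begin{equation}\label{eq:partial}
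\partial_h(z)=\sum_{T\in\SYT}\Bigl(\sum_m z_{T,m}\,x_m\Bigr)\otimes T\qquad\text{for }z\in Z_{\leq h}.
\end{equation}

\subsection{The action of endomorphisms}
Let $R$ be the opposite algebra of $\End(\Jac W)\otimes\Q$, where $W$ is the geometric generic fiber of $\G$. It is semisimple, and it is the same for every very general $C$. Let $S'$ be the normalization of $S$ in a finite Galois extension over which all these endomorphisms are defined.

The group scheme $\Pic^0(\G/S)$ is semi-abelian. Over a normal base, an endomorphism of the generic fiber of a semi-abelian scheme extends to the whole scheme~\cite[Proposition I.2.7]{FC}. The period lattices of $\Pic^0(\G_s)$ are the groups $H^1(\G_s,\Z)$. So each point of $S'$ above $s$ gives an action of $R$ on the dual space $H_1(\G_s)$. We fix a point above $0$, and for $s\in\Omega$ we use points near it. The following standard properties hold.
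\begin{enumerate}[(R1)]
\item The maps $\spec$ commute with $R$. Indeed, the period lattices form a sheaf on $S'$, the kernel of the exponential map, and endomorphisms act on this sheaf.
\item $R$ acts by morphisms of Hodge structures on the subspace $H_1(\widetilde\G_s)$, and it acts on the quotient, which is the cycle space of the dual graph. The map from the cycle space to $\Jac(\widetilde\G_s)\otimes\Q$ commutes with $R$, because it is the class of $\Pic^0(\G_s)$ as an extension of an abelian variety by a torus.
\item An idempotent of $R$ that kills $H_1(\G_0)$ is zero. Indeed, it kills the Lie algebra of $\Pic^0(\G_0)$, and its rank on the bundle of Lie algebras is constant.
\item Over a locus where $\G$ is topologically locally trivial, monodromy normalizes the image of $R$ in $\End H_1(\G_s)$. Indeed, a loop lifts to a path in $S'$. Its endpoints are Galois conjugate, and so they give actions of $R$ with the same image.
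\end{enumerate}

Through $\alpha$, we have $H_1(\widetilde\G_0)=\bigoplus_hH_1(E_h)\otimes\Q^\SYT$. The $E_h$ are pairwise non-isogenous and have no complex multiplication. So $\phi\in R$ acts on the $h$th summand as $1\otimes M_h(\phi)$, for some $f\times f$ matrix $M_h(\phi)$.

\begin{lemma}\label{lem:M}
The matrix $M(\phi)=M_h(\phi)$ does not depend on $h$. We have $\partial_h(\phi z)=(1\otimes M(\phi))\,\partial_h(z)$ for all $z\in Z$. The algebra $M(R)$ is closed under matrix transposition.
\end{lemma}

\begin{proof}
Take a very general $s\in\Sigma^2_h\cap\Omega$. The Jacobian of $D$ is simple, with endomorphism ring $\Z$. So $\phi$ preserves $\bigoplus_TH_1(D_T)=H_1(D)\otimes\Q^\SYT$ and acts on it through one matrix. The map $\spec$ identifies this space with $(H_1(E_h)\oplus H_1(E_{h+1}))\otimes\Q^\SYT$. By (R1), that matrix equals both $M_h(\phi)$ and $M_{h+1}(\phi)$. The second assertion now follows from (R2).

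Let $\phi^\dagger$ be the Rosati adjoint of $\phi$, that is, its adjoint for the cup product on a smooth fiber. On $H^1(\G_0)$, this cup product restricts to the sum of the cup products of the components. Hence $M(\phi^\dagger)$ is the transpose of $M(\phi)$.
\end{proof}

\begin{prop}\label{prop:hex}
Every $M(\phi)$ commutes with $\fH$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:g3}, (R1) and (R2), the subspace $Z_i$ is stable under $R$. Put $h=i+2$. By Lemma~\ref{lem:M}, $\partial_h(Z_i)$ is stable under $1\otimes M(\phi)$.

Let $\eta$ be the hexagon~\eqref{eq:hex}, and put $u=c_T(i)-c_T(h)$ and $v=c_T(i+1)-c_T(h)$. The flow $\eta$ enters $(T,h)$ through the box of $i+1$ in $T$, and it leaves through the box of $i$. At $(T',h)$ it uses the same two boxes in the opposite order. So~\eqref{eq:partial} gives
\[\partial_h(\eta)=(x_u-x_v)\otimes(T-T').\]
By~\eqref{eq:points}, the vector $x_u-x_v$ is nonzero, and two such vectors are proportional exactly when the two types agree. The vectors $T-T'$ of the different hexagons are linearly independent. Therefore, if $\tau$ is the type $\pm\{u,v\}$, then
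\[U_{i,\tau}=\{\,y\in\Q^\SYT:(x_u-x_v)\otimes y\in\partial_h(Z_i)\,\}.\]
This shows that $M(R)$ preserves $U_{i,\tau}$. Being closed under transposition, it also preserves the orthogonal complement. So it commutes with $\pi_{i,\tau}$.
\end{proof}

It remains to exclude a factor of $\Jac(W)$ that degenerates entirely to a torus at $0$. The matrices $M(\phi)$ would not see such a factor.

\begin{prop}\label{prop:inj}
The homomorphism $M$ is injective.
\end{prop}

\begin{proof}
Let $I=\ker M$. It is a two-sided ideal of a semisimple algebra, so it is generated by a central idempotent. That idempotent kills $H_1(\widetilde\G_0)$. By (R3), it suffices to show that $Z'=IZ$ is zero. By Lemma~\ref{lem:M}, every $\partial_h$ vanishes on $Z'$.

Suppose that $Z'\neq0$, and let $h$ be minimal with $Z'\cap Z_{\leq h}\neq0$. Let $\mathcal U$ be the set of vertices with hole $h$ through which some flow in $Z'\cap Z_{\leq h}$ passes. It is nonempty. Vertices with hole $g$ have degree one, so $h\leq n$.

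We claim that if $U\in\mathcal U$, $l>h$, and $l$ and $l+1$ lie in incomparable boxes of $U$, then $s_lU\in\mathcal U$. Take a very general $s\in\Sigma_l^2\cap\Omega$, and a dense Zariski open subset of $\Sigma^2_l$ containing $s$ over which $\G$ is topologically locally trivial. The ideal $I$ consists of the elements of $R$ that kill $H_1(\widetilde\G_s)$. So by (R4), monodromy over this open set preserves $Z'$. It also preserves $Z_{\leq h}$, since it cannot change which elliptic coordinate is free on a curve of kind (II). The curves of $U$ and $s_lU$ differ only in their $D$-coordinates, which are the two points of $\Theta_{c_U(l)}(D)\cap\Theta_{c_U(l+1)}(D)$. By Lemma~\ref{lem:swap}, some loop exchanges these points. That loop carries a flow through $U$ to a flow through $s_lU$, which proves the claim.

Take $U\in\mathcal U$, and let $\mu$ be the shape of its entries less than $h$. By the claim, we may rearrange the larger entries into any increasing filling of the complement of $\mu$. So we may assume that $h+1$ lies in the highest row that $\mu$ does not fill. Write $U=(T,h)$. All rows of $\mu$ above that one are full. Hence $\mu$ has at most one removable corner of content greater than $c_T(h)$.

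Let $z\in Z'\cap Z_{\leq h}$ pass through $U$. From $\partial_h(z)=0$, \eqref{eq:points} and~\eqref{eq:partial}, we get $z_{T,m}=z_{T,-m}$ for all $m$. At most one positive $m$ can have $z_{T,m}\neq0$. Conservation of flow gives $\sum_mz_{T,m}=0$. So every $z_{T,m}$ vanishes, and $z$ does not pass through $U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The map $H_1(W,\Z)\to H_1(C,\Z)$ is onto. Indeed, near $0$ it factors through $\spec$, and each $H_1(E_h,\Z)$ is the image of $H_1(E_{(T,h)},\Z)$. The property then holds over the whole connected locus of Petri general curves. In particular the kernel $K$ is connected. It is nonzero because $\gamma>g$.

Let $a=b$. A fixed point of $\iota$ would be a theta characteristic with two independent sections, and a Petri general curve has none. So $W/\iota$ has genus $(\gamma+1)/2$. Since $\iota$ acts on $\Jac(C)$ as $-1$, the dimensions of $K^+$ and $K^-$ are $(\gamma+1)/2$ and $(\gamma-1)/2-g$. By~\eqref{eq:genus}, both are positive when $a\geq3$.

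Thus $R$ contains two nonzero orthogonal idempotents, and three when $a=b\geq3$. By Propositions~\ref{prop:comm}, \ref{prop:hex} and~\ref{prop:inj}, these numbers are also upper bounds for $\dim R$. So $R=\Q^2$ or $R=\Q^3$, and each factor has endomorphism ring $\Z$.
\end{proof}

\section{Monodromy and Hodge groups}\label{sec:mon}

By~\eqref{eq:genus}, the spaces $V_j$ have distinct dimensions. For $j\neq0$ we have $\dim V_j>2g$ and
\begin{equation}\label{eq:big}
\dim V_j>4f .
\end{equation}
In case (a) of Theorem~\ref{thm:end}, this follows from $\dim V_1\geq2g(f-1)+2$, $g\geq5$ and $f\geq2$. In case (b) it follows from $\gamma-1\geq\frac32gf$, $g\geq10$ and $f\geq42$.

Monodromy permutes the primitive idempotents of $R$, so it preserves each $V_j$. Hence the Zariski closure $\mathrm{Mon}$ of the monodromy group lies in $\prod_j\Sp(V_j)$.

\begin{lemma}\label{lem:nil}
The Lie algebra of $\mathrm{Mon}$ contains a rational nilpotent element of rank $f$ that is nonzero on every $V_j$.
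\end{lemma}

\begin{proof}
Consider the loops at $0$, within the locus of elliptic chains where $\G$ is topologically locally trivial, along which only $(E_1,p_1,q_1)$ moves. Keep the finite index subgroup of those that act trivially on the dual graph. Its image in $\SL(H_1(E_1))$ is Zariski dense.

Push these loops off into the locus of smooth fibers. We obtain elements of the monodromy group that are compatible with $\spec$. They preserve a filtration of $H_1(W)$ with graded pieces
\[\ker(\spec)\cong Z^*,\qquad\bigoplus_hH_1(E_h)\otimes\Q^\SYT,\qquad Z,\]
and on these pieces they act only through $H_1(E_1)$. The Zariski closure of the group they generate is therefore an extension of $\SL_2$ by a unipotent group.

A Levi subgroup over $\Q$ is a copy of $\SL_2$ in $\mathrm{Mon}$. Under it, $H_1(W)$ is the sum of $f$ standard representations and a trivial part. Each $V_j$ contains a standard representation, because its idempotent has nonzero image under $M$ by Proposition~\ref{prop:inj}. A nonzero nilpotent element of this $\mathfrak{sl}_2(\Q)$ has the required properties.
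\end{proof}

We use two facts from Hodge theory. First, at a very general point, the identity component of $\mathrm{Mon}$ is a normal subgroup of the Hodge group (Deligne; see~\cite{And}). Second, suppose that the complexified Lie algebra of the Hodge group of an abelian variety is simple and acts irreducibly on $H_1$. Then it is of classical type and the representation is minuscule~\cite[\S1.3]{Del}. Our use of this classification follows a standard pattern; compare~\cite{Pink}.

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
It is classical that the monodromy on $V_0$ is Zariski dense in $\Sp(V_0)$. Let $V=V_j$ with $j\neq0$, and let $\mathfrak g$ be the Lie algebra of the Hodge group of $V$. By Theorem~\ref{thm:end}, the commutant of $\mathfrak g$ is $\Q$. So $\mathfrak g$ is semisimple, and $V_{\mathbb C}$ is a tensor product of irreducible representations of the simple factors of $\mathfrak g_{\mathbb C}$.

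The Hodge cocharacter has only two weights on $V_{\mathbb C}$. It therefore acts nontrivially through just one simple factor, and the other factors are compact over $\mathbb R$. The minimality of the Hodge group implies that $\mathfrak g$ is simple over $\Q$. So the nilpotent element of Lemma~\ref{lem:nil} has a nonzero component in every factor. A compact Lie algebra has no nonzero nilpotent element. Hence $\mathfrak g_{\mathbb C}$ is simple.

The representation $V_{\mathbb C}$ is thus minuscule and symplectic. Either it is the standard representation of a symplectic Lie algebra, or it is the middle exterior power $\Lambda^k$ for $\mathfrak{sl}_{2k}$, or it is a spin or half-spin representation. A long root vector has rank $\binom{2k-2}{k-1}>\frac14\binom{2k}{k}$ on $\Lambda^k$, and it has rank $\frac14\dim V$ on a spin or half-spin representation. Every nonzero nilpotent element has at least that rank, because its orbit has a long root vector in its closure. Our nilpotent element has rank at most $f<\frac14\dim V$, by~\eqref{eq:big}. So $\mathfrak g=\mathfrak{sp}(V)$.

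The simple Lie algebras $\mathfrak{sp}(V_j)$ are pairwise non-isomorphic. By Goursat's lemma, the Hodge group of $\Jac(W)$ is $\prod_j\Sp(V_j)$. The identity component of $\mathrm{Mon}$ is normal in it and is nontrivial on each $V_j$. It is therefore the whole product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Hodge classes are the invariants of the Hodge group. The tensor invariants of a product of symplectic groups are generated by the symplectic forms. So the Hodge ring is generated in degree two, where the Lefschetz $(1,1)$ theorem applies.

(b) Both $\Jac(C)$ and $\Jac(C')$ are $g$-dimensional quotients of $\Jac(W)$ with connected kernel. There is only one such quotient, since the simple factors of $K$ have dimension greater than $g$. So the two Jacobians are isomorphic. They have endomorphism ring $\Z$, and hence a unique principal polarization. Torelli's theorem gives $C\cong C'$.

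(c) We first show that no nonzero translation of $\Pic^d(C)$ preserves $W$. Such a translation would have no fixed point on $W$, so its trace on $H_1(W)$ would be $2$. It acts as $1$ on $V_0$ and as $\pm1$ on each other $V_j$. The possible traces are $2\gamma$ and $4g-2\gamma$, together with $4g+2$ and $-2$ when $a=b\geq3$. None of these is $2$.

Let $W\to Y$ have degree at least two, with $Y$ of positive genus. Then $\Jac(Y)$ is isogenous to a product of some of the simple factors of $\Jac(W)$. Suppose that $\Jac(C)$ is among them. Then a multiple of $\Jac(W)\to\Jac(C)$ factors through $\Jac(Y)$. So points in a common fiber differ by torsion points of bounded order in $\Jac(C)$. One such nonzero translation must preserve $W$, which is impossible.

So $\Jac(C)$ is not among them. The genus of $Y$ is at most $(\gamma+1)/2$, whereas $\dim K$ is larger than this unless $a=b=2$. Hence $a=b$, and $\Jac(Y)$ is isogenous to $K^+$ or $K^-$. Its dimension exceeds $1+(\gamma-1)/3$, so the map has degree two by the Riemann--Hurwitz formula. The covering involution acts as $-1$ on $V_0$. Its composite with $\iota$ is then a translation preserving $W$, so it equals $\iota$.
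\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}
We have used the incidences among barely set-valued tableaux, but not their comajor index. The question in~\cite{HLL} about the geometric meaning of the $q$-analog is not answered here. The weights that do arise in~\eqref{eq:partial} are the points $x_m$, which record the content of the doubled box.
\end{remark}

\begin{remark}
For $\rho\geq2$, set-valued tableaux with $\rho$ extra entries compute the algebraic Euler characteristic of the Brill--Noether variety~\cite{CP}. One may ask whether the non-tautological part of its middle cohomology is irreducible when $a\neq b$. This would include a Noether--Lefschetz theorem for Brill--Noether surfaces. Our argument uses semi-abelian reduction, so it does not apply directly.
\end{remark}

\begin{remark}
Theorem~\ref{thm:mon} is a statement about Zariski closures. We do not know whether the monodromy group has finite index in the group of integer points of $\prod_j\Sp(V_j)$. It would also be interesting to find the simple factors for the curves with prescribed ramification studied in~\cite{CLPT}, where a skew shape takes the place of the rectangle.
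\end{remark}

\end{document}
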